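\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\dn}{\mathord\downarrow}
\setlist[enumerate]{leftmargin=*,itemsep=2pt}

\begin{document}
\begin{frontmatter}
\title{A direct proof of the characterization of Scott spectra}
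\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Lawson and Mislove, Chen showed that the
spectrum of a distributive continuous lattice \(L\) is a Scott space
exactly when \(\sigma(L^{\op})=\upsilon(L^{\op})\). We give a short
proof that works inside the spectrum. It uses no extension of \(L\),
no Lawson topology and no joint-continuity theorem for semilattices.
The proof passes through a third equivalent condition: whenever an
open set \(U\) contains a compact set \(K\), every infinite subset of
\(K\) has two distinct points with a common lower bound in \(U\).
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Hofmann and Lawson identified the distributive continuous lattices
with the open-set lattices of locally compact sober spaces
\cite{HL78}. The space attached to such a lattice \(L\) is its spectrum
\(\Spec(L)\), the set of proper completely prime filters of \(L\), with
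the hull--kernel open sets
\[
 \widehat a=\{F\in\Spec(L):a\in F\},\qquad a\in L.
\]
These sets are Scott open for inclusion, but there may be other
Scott-open sets. Problem~528 of Lawson and Mislove \cite{LM90} asks for
a description of the lattices for which there are no others.

Write \(\sigma(P)\) and \(\upsilon(P)\) for the Scott and upper
topologies of a poset \(P\). Chen, Kou and Lyu showed that
\(\sigma(L^{\op})=\upsilon(L^{\op})\) is a necessary condition and asked
whether it is sufficient \cite{CKL}. Yuxu Chen has now proved that it
is \cite[Theorem~1.1]{Chen}; see that paper for the algebraic case and
further history. We give a simpler proof of this theorem and add
condition \textup{(iii)} below.

\begin{theorem}[Spectrum characterization]\label{thm:main}
For a distributive continuous lattice \(L\), the following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The hull--kernel topology of \(\Spec(L)\) equals the Scott
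topology of \((\Spec(L),\subseteq)\).
\item \(\sigma(L^{\op})=\upsilon(L^{\op})\).
\item If \(K\subseteq U\subseteq\Spec(L)\), with \(K\) compact and \(U\)
open in the hull--kernel topology, then every infinite subset of \(K\)
has two distinct points with a common lower bound in \(U\).
\end{enumerate}
\end{theorem}

Both proofs of sufficiency in \cite{Chen} embed \(L\) in the Lawson
closure of its join translations in \(L^L\), show that this closure is
a frame and a coframe, prove that its spectrum is a Scott space, and
transfer the conclusion back to \(L\). The shorter one relies on the
joint Lawson continuity of joins in continuous coframes. The longer
one relies on metrizable quotients and the Kunen--Martin theorem.

The proof below needs none of these tools. Condition \textup{(iii)}
follows from \textup{(ii)} in a few lines, and the passage to
\textup{(i)} has three steps. First, for a point \(x\) in the closure of
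a Scott-closed set \(B\), Zorn's lemma supplies an ultrafilter that
contains \(B\), converges to \(x\) and has a maximality property.
Second, \textup{(iii)} yields sets along this ultrafilter in which any
two points have a common lower bound in a prescribed set. Third,
descending sequences of such sets determine a directed subset of \(B\)
whose supremum is above \(x\). Besides the representation theorem,
sufficiency uses only the basic properties of sober spaces.

Several ingredients come from earlier work. The Scott-closed sets in
Lemma~\ref{lem:antichain} are those of \cite[Lemmas~3.2 and~A.5]{Chen};
a similar construction occurs in \cite[Theorem~3.3]{HDW}.
Lemma~\ref{lem:vertex} and the directed set in
Theorem~\ref{thm:criterion} adapt \cite[Lemmas~4.1 and~4.2]{Chen}.
Triangular arrays like the one in Lemma~\ref{lem:selection} appear in
\cite{HZ} and \cite[Proposition~4.3]{Chen}, and a related selection by
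relatively closed refinements appears in \cite[Section~5]{He}. Those
selection arguments assume meet-continuity or its topological analogue,
which a spectrum satisfying \textup{(ii)} need not have. Our
contribution is to replace that assumption by condition \textup{(iii)}
and a choice of ultrafilters, in Lemmas~\ref{lem:small}
and~\ref{lem:tower}. This is what makes the extension of \(L\) and the
transfer theorem unnecessary.

Section~\ref{sec:prelim} lists the standard facts that we use.
Section~\ref{sec:germs} constructs the ultrafilters and the small sets,
and Section~\ref{sec:criterion} derives a criterion for a locally
compact sober space to be a Scott space. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:spectrum}.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{GHK03}. A \(T_0\)-space \(X\) is ordered by
specialization, so that \(\cl\{x\}=\dn x\), open sets are upper and
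closed sets are lower. Compact sets need not be Hausdorff or saturated.
If \(K\) is compact and \(C\) is closed, then \(\up K\) and \(K\cap C\)
are compact. A set \(S\) is \emph{locally closed} if \(S=U\cap\cl S\)
for some open \(U\), or equivalently if it is the intersection of an
open set and a closed set. In a locally compact space, every compact
subset \(K\) of an open set \(U\) admits an open \(W\) and a compact
\(K'\) with
\begin{equation}\label{eq:sandwich}
 K\subseteq W\subseteq K'\subseteq U.
\end{equation}

We use three published results. The third is needed only for the
implication \textup{(i)}\(\Rightarrow\)\textup{(ii)}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{f:HL} If \(L\) is a distributive continuous lattice, then
\(\Spec(L)\) is locally compact and sober, its specialization order is
inclusion, and \(a\mapsto\widehat a\) is an isomorphism of \(L\) onto
the open-set lattice \(\OO(\Spec(L))\) \cite{HL78}.
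\item\label{f:sober} A sober space is a dcpo, and its open sets are
Scott open. It is also well-filtered: an open set containing the
intersection of a filtered family of compact saturated sets contains
a member of the family \cite[Chapter~II]{GHK03}. Hence the
intersection is compact, and it meets every closed set that meets all
members of the family.
\item\label{f:product} If \(P,Q\) are dcpos and \(\sigma(P)\) is a
continuous lattice, then the Scott topology of \(Q\times P\) is the
product of the two Scott topologies \cite[Theorem~II-4.13]{GHK03}.
\end{enumerate}

The closed subsets of \(X\) form a complete lattice
\(\GG(X)\cong\OO(X)^{\op}\), in which a join is the closure of the
union. Its upper topology is generated by the sets
\[
 \Diamond U=\{C\in\GG(X):C\cap U\ne\varnothing\},\qquad U\in\OO(X).
\]

For an open set \(U\), a \emph{\(U\)-antichain} is a subset of \(X\) in
which no two distinct points have a common lower bound in \(U\).
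Condition \textup{(iii)} then reads
\begin{equation}\label{eq:A}\tag{A}
 \text{if \(K\) is compact, \(U\) is open and \(K\subseteq U\), then every
 \(U\)-antichain in \(K\) is finite.}
\end{equation}

\section{Germs and small sets}\label{sec:germs}

In this section and the next, \(X\) is a locally compact sober space
satisfying \eqref{eq:A}. We first show how a shrinking sequence of sets
determines a point, and then construct such sequences along
ultrafilters.

\subsection{Descending sequences}

\begin{definition}
For \(S,T\subseteq X\), write \(S\lhd T\) if there is a compact
\(K\subseteq T\) such that any two points of \(S\), equal or not, have a
common lower bound in \(K\). A sequence \((T_k)\) of nonempty sets is
\emph{descending} if \(T_{k+1}\lhd T_k\) for all \(k\).
\end{definition}

If \(K\) witnesses \(S\lhd T\), then
\begin{equation}\label{eq:nested}
 \up S\subseteq\up K\subseteq\up T.
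\end{equation}

\begin{lemma}\label{lem:vertex}
If \((T_k)\) is descending, then \(\bigcap_k\up T_k=\up m\) for a unique
point \(m\). A closed set that meets every \(T_k\) contains \(m\).
\end{lemma}
\begin{proof}
Let \(K_k\) witness \(T_{k+1}\lhd T_k\). By \eqref{eq:nested}, the
compact saturated sets \(\up K_k\) decrease, and their intersection is
\(Q=\bigcap_k\up T_k\). By \ref{f:sober}, \(Q\) is compact and meets
every closed set that meets all the \(T_k\). In particular,
\(Q\ne\varnothing\). If \(y,z\in Q\), then \(y,z\in\up T_{k+1}\), so
\(\dn y\cap\dn z\) meets \(K_k\subseteq T_k\) for every \(k\). Hence
\(\dn y\cap\dn z\) meets \(Q\). Thus \(Q\) is filtered, and compactness
gives a point \(m\in Q\cap\bigcap_{y\in Q}\dn y\). Then \(Q=\up m\), and
a closed set that meets \(Q\) contains \(m\).
\end{proof}

We call \(m\) the \emph{vertex} of the sequence.

\subsection{Germs}

\begin{definition}
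A \emph{germ at \(x\)} is an ultrafilter \(\cG\) on the set \(X\) that
contains all neighbourhoods of \(x\) and has the following property:
every upper set \(E\in\cG\) contains \(U\cap A\) for some open
\(U\ni x\) and some lower set \(A\in\cG\). A set \(T\) \emph{supports}
\(\cG\) if \(\up K\in\cG\) for some compact \(K\subseteq T\).
\end{definition}

A supporting set is nonempty. By local compactness, every neighbourhood
of \(x\) supports every germ at \(x\). Germs are obtained by the usual
construction of minimal prime filters, applied to upper sets.

\begin{lemma}\label{lem:germ}
Let \(\cA_0\) be a family of lower sets, closed under binary
intersections, with \(x\in\cl A\) for all \(A\in\cA_0\). Then some germ
at \(x\) contains \(\cA_0\).
\end{lemma}
\begin{proof}
By Zorn's lemma, enlarge \(\cA_0\) to a maximal family \(\cA\) with the
same properties; then \(X\in\cA\). The sets \(U\cap A\), with \(U\ni x\)
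open and \(A\in\cA\), form a filter base. Let \(\cG\) be an ultrafilter
containing them, and let \(E\in\cG\) be upper. If
\(x\in\cl(A\setminus E)\) for all \(A\in\cA\), then maximality puts all
the lower sets \(A\setminus E\) in \(\cA\). This gives
\(X\setminus E\in\cG\), which is impossible. Hence some \(A\in\cA\) and
some open \(U\ni x\) satisfy \(U\cap(A\setminus E)=\varnothing\), that
is, \(U\cap A\subseteq E\).
\end{proof}

The next lemma is the only place where \eqref{eq:A} is used directly.

\begin{lemma}\label{lem:small}
Let \(\cG\) be a germ, let \(E\in\cG\) be upper, and let \(A\in\cG\) be
lower.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some locally closed \(S\subseteq E\) supports \(\cG\) and satisfies
\(\cl S\subseteq A\).
\item There is an upper set \(E'\in\cG\) in which any two points have a
common lower bound in \(E\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\cG\) be a germ at \(x\). After replacing \(A\) by a smaller lower
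set in \(\cG\), we have \(U\cap A\subseteq E\) for some open \(U\ni x\).
Choose an open \(V\ni x\) contained in a compact subset of \(U\), and put
\[
 H=\{a\in V\cap A:V\cap\dn a\text{ supports }\cG\}.
\]
We claim that, for compact \(K\subseteq V\) and any \(D\subseteq A\),
\begin{equation}\label{eq:heavy}
 \up(K\cap D)\in\cG\quad\Longrightarrow\quad\up(H\cap D)\in\cG.
\end{equation}
Take \(K\subseteq W\subseteq K'\subseteq V\) as in \eqref{eq:sandwich}.
Let \(F\) be a maximal \(W\)-antichain in \(N=(K\cap D)\setminus H\). It
is finite by \eqref{eq:A}. Every point of \(N\) has a common lower bound
in \(W\) with some point of \(F\), so
\[
 \up N\subseteq\bigcup_{f\in F}\up(K'\cap\dn f).
\]
For \(f\in F\), the set \(K'\cap\dn f\) is a compact subset of
\(V\cap\dn f\), and \(f\in(V\cap A)\setminus H\). Thus no term of this
finite union belongs to \(\cG\), and \(\up N\notin\cG\). Since
\(\up(K\cap D)\subseteq\up N\cup\up(H\cap D)\), the claim follows.

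(a) Apply \eqref{eq:heavy} with \(D=A\) and with \(K\subseteq V\) a
compact neighbourhood of \(x\). It gives \(H\ne\varnothing\). For
\(a\in H\), the set \(S=V\cap\dn a\) supports \(\cG\). Moreover,
\(\cl S\subseteq\dn a\subseteq A\) and \(S\subseteq U\cap A\subseteq E\).

(b) Suppose that, for every \(a\in H\), some two points of
\(H\cap\dn a\) have no common lower bound in \(U\). Starting from any
\(a_0\in H\), choose such a pair \(a_{n+1},b_n\in H\cap\dn a_n\) for
each \(n\geq0\). If \(k>n\), then \(b_k\leq a_k\leq a_{n+1}\), so \(b_k\)
and \(b_n\) have no common lower bound in \(U\). They are distinct,
since both lie in \(U\). We obtain an infinite \(U\)-antichain in \(V\),
contrary to \eqref{eq:A}.

Hence there is an \(a\in H\) such that any two points of \(H\cap\dn a\)
have a common lower bound in \(U\). Such a bound lies below \(a\), so it
belongs to \(U\cap A\subseteq E\). Put \(E'=\up(H\cap\dn a)\). As
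\(a\in H\), some compact \(K\subseteq V\cap\dn a\) has \(\up K\in\cG\).
Now \eqref{eq:heavy}, with \(D=\dn a\), gives \(E'\in\cG\).
\end{proof}

\begin{proposition}\label{prop:shrink}
Let \(\cG\) be a germ, let \(A\in\cG\) be lower, and let
\(T_1,\ldots,T_r\) support \(\cG\). There is a locally closed set \(S\)
supporting \(\cG\) such that \(\cl S\subseteq A\) and \(S\lhd T_i\) for
\(1\leq i\leq r\).
\end{proposition}
\begin{proof}
Choose compact \(K_i\subseteq T_i\) with \(\up K_i\in\cG\). Apply
Lemma~\ref{lem:small}(b) to \(\bigcap_i\up K_i\), and then apply
Lemma~\ref{lem:small}(a) to the resulting set \(E'\). For each \(i\),
any two points of the set \(S\) so obtained have a common lower bound in
\(\up K_i\), and therefore one in \(K_i\).
\end{proof}

\section{A criterion for Scott spaces}\label{sec:criterion}

We show that every Scott-closed subset of \(X\) is closed. The required
increasing sequences come from shrinking finitely many sets at a time
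while preserving the relation \(\lhd\) between them.

\subsection{Towers}

A \emph{tower} for a germ \(\cG\) is a finite sequence
\((S_1,\ldots,S_k)\) of locally closed sets such that
\(S_{n+1}\lhd S_n\) for \(n<k\) and \(S_k\) supports \(\cG\). All its
terms are nonempty, by \eqref{eq:nested}.

\begin{lemma}\label{lem:tower}
For every tower \((S_1,\ldots,S_k)\) for a germ \(\cG\), there is a tower
\((S'_1,\ldots,S'_k)\) for \(\cG\) with \(S'_n\lhd S_n\) and
\(S'_n\subseteq\cl S_n\) for \(1\leq n\leq k\).
\end{lemma}
\begin{proof}
We use induction on \(k\), for all germs at once. Write
\(S_k=U\cap C\), with \(U\) open and \(C=\cl S_k\), and choose a compact
\(K\subseteq S_k\) with \(\up K\in\cG\). Each lower set \(A\in\cG\) meets
\(\up K\), so \(A\cap C\) meets \(K\). These sets \(A\cap C\) are lower
and form a family closed under binary intersections. By compactness,
some \(y\in K\) lies in all their closures. Lemma~\ref{lem:germ} gives a
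germ \(\cH\) at \(y\) containing all of them.

Every lower set in \(\cG\) belongs to \(\cH\). Taking complements, every
upper set in \(\cH\) belongs to \(\cG\). Therefore
\begin{equation}\label{eq:support}
 \text{every set that supports \(\cH\) supports \(\cG\).}
\end{equation}
Also \(C\in\cH\). If \(K'\subseteq U\) is a compact neighbourhood of
\(y\), then \(K'\cap C\) is a compact subset of \(S_k\) belonging to
\(\cH\). Thus \(S_k\in\cH\), and \(S_k\) supports \(\cH\).

If \(k>1\), then \(S_k\lhd S_{k-1}\) and \eqref{eq:nested} show that
\(S_{k-1}\) supports \(\cH\). So \((S_1,\ldots,S_{k-1})\) is a tower for
\(\cH\), and the inductive hypothesis provides a tower
\((S'_1,\ldots,S'_{k-1})\) for \(\cH\) with the stated relations. For any
\(k\geq1\), Proposition~\ref{prop:shrink} now gives a locally closed
\(S'_k\subseteq C\) supporting \(\cH\), with \(S'_k\lhd S_k\) and, if
\(k>1\), with \(S'_k\lhd S'_{k-1}\). By \eqref{eq:support},
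\((S'_1,\ldots,S'_k)\) is a tower for \(\cG\).
\end{proof}

\subsection{Scott-closed sets}

\begin{lemma}\label{lem:selection}
Let \(\cG\) be a germ, and let \((T_n)_{n\geq1}\) be a descending
sequence of sets supporting \(\cG\). Its vertex \(m\) belongs to every
Scott-closed set \(B\in\cG\).
\end{lemma}
\begin{proof}
We construct towers \((S_{1,k},\ldots,S_{k,k})\) for \(\cG\), one for
each \(k\geq1\), such that
\[
 S_{k,k}\lhd T_k,\qquad \cl S_{k,k}\subseteq B,\qquad
 S_{n,k+1}\lhd S_{n,k},\qquad S_{n,k+1}\subseteq\cl S_{n,k}
 \quad(n\leq k).
\]
Proposition~\ref{prop:shrink}, with \(A=B\), gives \(S_{1,1}\). From the
\(k\)th tower, Lemma~\ref{lem:tower} produces
\(S_{1,k+1},\ldots,S_{k,k+1}\). Proposition~\ref{prop:shrink}, applied
with \(A=B\) to the supporting sets \(S_{k,k+1}\) and \(T_{k+1}\), then
gives \(S_{k+1,k+1}\).

For fixed \(n\), the sequence \((S_{n,k})_{k\geq n}\) is descending and
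lies in \(\cl S_{n,n}\). By Lemma~\ref{lem:vertex}, its vertex \(a_n\)
belongs to \(\cl S_{n,n}\subseteq B\). By \eqref{eq:nested},
\[
 a_n\in\up S_{n,n}\subseteq\up T_n,\qquad
 \up a_{n+1}=\bigcap_{k>n}\up S_{n+1,k}
 \subseteq\bigcap_{k>n}\up S_{n,k}=\up a_n.
\]
Thus \((a_n)\) is increasing, and its supremum lies in
\(B\cap\bigcap_n\up T_n=B\cap\up m\). Since \(B\) is lower, \(m\in B\).
\end{proof}

\begin{theorem}\label{thm:criterion}
A locally compact sober space \(X\) satisfying \eqref{eq:A} carries the
Scott topology of its specialization order.
\end{theorem}
\begin{proof}
Open sets are Scott open by \ref{f:sober}. Conversely, let \(B\) be Scott
closed and let \(x\in\cl B\). Lemma~\ref{lem:germ} gives a germ \(\cG\)
at \(x\) with \(B\in\cG\). Let \(M\) be the set of vertices of descending
sequences of sets supporting \(\cG\). Then \(M\subseteq B\), by
Lemma~\ref{lem:selection}.

Each open \(U\ni x\) supports \(\cG\). By Proposition~\ref{prop:shrink},
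it is the first term of a descending sequence of supporting sets, whose
vertex lies in \(\up U=U\). Hence \(x\in\cl M\); in particular,
\(M\ne\varnothing\).

Let \(m,m'\in M\) be the vertices of \((T_k)\) and \((T'_k)\). Starting
from \(R_1=X\), use Proposition~\ref{prop:shrink} to choose supporting
sets with
\[
 R_{k+1}\lhd R_k,\qquad R_{k+1}\lhd T_k,\qquad R_{k+1}\lhd T'_k.
\]
The vertex of \((R_k)\) belongs to \(M\cap\up m\cap\up m'\), by
\eqref{eq:nested}. So \(M\) is directed, and \(s=\bigvee M\) belongs to
\(B\). Finally, \(x\in\cl M\subseteq\dn s\subseteq B\). Thus \(B\) is
closed.
\end{proof}

\section{The spectrum characterization}\label{sec:spectrum}

It remains to relate \eqref{eq:A} and the Scott property to the two
topologies on the lattice of closed sets.

\begin{lemma}\label{lem:antichain}
A \(T_0\)-space \(X\) with \(\sigma(\GG(X))=\upsilon(\GG(X))\) satisfies
\eqref{eq:A}.
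\end{lemma}
\begin{proof}
Suppose that \(K\) is a compact subset of an open set \(U\), and that
distinct points \(b_1,b_2,\ldots\) of \(K\) form a \(U\)-antichain. Each
point of \(U\) is then below at most one \(b_n\). For \(k\geq1\), consider
the lower subset
\[
 \mathcal E_k=\{C\in\GG(X):C\cap U=\varnothing
 \text{ or }C\subseteq\dn b_n\text{ for some }n\geq k\}
\]
of \(\GG(X)\). Let \(\mathcal D\subseteq\mathcal E_k\) be directed. If no
member meets \(U\), then neither does \(\cl\bigcup\mathcal D\).
Otherwise, take \(C_0\in\mathcal D\) and \(u\in C_0\cap U\). Every member
of \(\mathcal D\) containing \(C_0\) lies in \(\dn b_n\), where
\(n\geq k\) is the unique index with \(u\leq b_n\). These members are
cofinal, so \(\cl\bigcup\mathcal D\subseteq\dn b_n\). Thus
\(\mathcal E_k\) is Scott closed, and hence closed in the upper topology.

The map \(x\mapsto\dn x\) is continuous into \(\GG(X)\) with the upper
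topology, since it pulls \(\Diamond V\) back to \(V\) for every open
\(V\). Therefore the sets
\[
 \{x:\dn x\in\mathcal E_k\}=(X\setminus U)\cup\bigcup_{n\geq k}\dn b_n
\]
are closed. They decrease with \(k\), and each meets \(K\). By
compactness, a point of \(K\subseteq U\) belongs to all of them. This
point is below infinitely many \(b_n\), a contradiction.
\end{proof}

The last lemma is due to Chen, Kou and Lyu
\cite[Propositions~3.5 and~3.7]{CKL}. We include their argument for
completeness.

\begin{lemma}\label{lem:necessity}
Let \(X\) be a dcpo with its Scott topology. If \(\OO(X)\) is continuous,
then \(\sigma(\GG(X))=\upsilon(\GG(X))\).
\end{lemma}
\begin{proof}
The upper topology is always contained in the Scott topology. Let
\(\mathcal W\ne\GG(X)\) be Scott open, and let \(C\in\mathcal W\). Since
\(C\) is the directed union of the closed sets \(\dn F\), with
\(F\subseteq C\) finite, there are \(x_1,\ldots,x_n\in C\) with
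\(\dn\{x_1,\ldots,x_n\}\in\mathcal W\). Here \(n\geq1\), because
\(\varnothing\notin\mathcal W\). The map
\[
 X^n\to\GG(X),\qquad(y_1,\ldots,y_n)\mapsto\dn\{y_1,\ldots,y_n\},
\]
preserves directed suprema. By \ref{f:product} and induction, the Scott
topology of \(X^n\) is the product topology. Hence there are open sets
\(U_i\ni x_i\) such that this map sends \(U_1\times\cdots\times U_n\)
into \(\mathcal W\). As \(\mathcal W\) is upper,
\(C\in\bigcap_i\Diamond U_i\subseteq\mathcal W\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(X=\Spec(L)\). By \ref{f:HL}, \(X\) is locally compact and sober,
its specialization order is inclusion, \(\OO(X)\cong L\) is continuous,
and \(\GG(X)\cong L^{\op}\). Lemma~\ref{lem:necessity} gives
\textup{(i)}\(\Rightarrow\)\textup{(ii)}, Lemma~\ref{lem:antichain} gives
\textup{(ii)}\(\Rightarrow\)\textup{(iii)}, and
Theorem~\ref{thm:criterion} gives
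\textup{(iii)}\(\Rightarrow\)\textup{(i)}.
\end{proof}

\end{document}
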